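\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
}

\newcommand{\mouf}{\mathbb{M}}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}

\title{Centralizers in the root groups of special Moufang sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The root groups of a special Moufang set are conjectured to be abelian.
We prove, without any finiteness assumption and in every characteristic, that the centralizer of each non-trivial element of such a root group is abelian, and is the root group of a Moufang subset.
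Equivalently, any three points of a special Moufang set lie in a unique maximal Moufang subset with abelian root groups, and this subset comes from a centralizer.

We deduce that the conjecture holds
(1) when a root group contains an element of order three,
(2) for Engel root groups, and
(3) for locally finite root groups.
We do not prove the conjecture in general.
\end{abstract}

\section{Introduction}

A Moufang set is a doubly transitive permutation group in which each point stabilizer has a distinguished normal subgroup, the root group, acting regularly on the other points.
This notion, due to J.~Tits \cite{Tits}, isolates the structure common to all simple algebraic groups of relative rank one.
Many examples have been made explicit.
For instance, E.~Callens and T.~De Medts \cite{CD} determined the Moufang sets arising from polarities of octonion planes.
Three of their four families have root groups of nilpotency class two, while the fourth has abelian root groups and lies in a projective line.
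A basic question of the theory is which property of a Moufang set separates these two kinds of behavior.

The expected answer is that the Moufang set is \emph{special}, a condition that goes back to F.~G.~Timmesfeld \cite{Tim}.
It says that inversion in the root group at $t$ with base point $u$ coincides with inversion in the root group at $u$ with base point $t$.
The Moufang sets of Jordan division algebras are special \cite{DW}, and Y.~Segev \cite{Segev} proved that every Moufang set with abelian root groups is special or sharply $2$-transitive.
The converse is one of the main open problems on Moufang sets; see \cite{course}, \cite{Toward} and \cite[Conjecture 1.4.10]{Rijcken}.

\medskip\noindent
\textbf{Abelian root groups conjecture.} \emph{The root groups of a special Moufang set are abelian.}
\medskip

T.~De Medts, Y.~Segev and K.~Tent \cite{DST} proved the conjecture when a root group contains an involution, and when all $\mu$-maps are involutions.
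Y.~Segev and R.~Weiss \cite{SW} showed that a root group of a special Moufang set is characteristically simple, so the conjecture holds if this group is solvable or has a non-trivial center.
The finite case is treated in \cite{Odd}, and further steps toward the conjecture are taken in \cite{Toward}.
The theorem of Segev and Weiss concerns the root group as a whole; it does not prevent, say, non-abelian nilpotent subgroups.

Our main result is that the conjecture is true for every centralizer.
Let $U$ be the root group of an arbitrary special Moufang set.
We show the following.
\begin{compactenum}[(1)]
\item
For every $a \neq 1$, the centralizer $C_U(a)$ is abelian, and it is the root group of a Moufang subset.
Any three points lie in a unique maximal Moufang subset with abelian root groups (Theorem~\ref{th:main}).
\item
If $a \neq 1$ has finite order, then $C_U(a)$ is malnormal in $U$ (Theorem~\ref{th:malnormal}).
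\item
If $U$ contains an element of order $3$, then $U$ is abelian (Theorem~\ref{th:three}).
\end{compactenum}
Thus commutativity is a transitive relation on $U \setminus \{1\}$, and all nilpotent subgroups and all finite subgroups of $U$ are abelian.
The conjecture follows for Engel groups and for locally finite groups (Corollaries~\ref{co:engel} and~\ref{co:finite}).
These results fall short of the full conjecture: they do not exclude a non-abelian root group in which all centralizers are abelian.

The proof compares the two group structures attached to a pair of points.
The key fact, Theorem~\ref{th:commute}, is that two elements commute in one of them if and only if they commute in the other.
Apart from elementary group theory, we use only the two theorems quoted in section~\ref{ss:special}.

We begin by fixing the notation for Moufang sets.
Next, we collect some identities for the reflections of a special Moufang set.
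We then study commuting elements and describe the centralizers.
The last section deals with elements of finite order.

\section{Moufang sets}

We refer to \cite{course} for the general theory.
Permutations act on the right, and in any group we write $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$.

A \emph{Moufang set} $\mouf = \bigl(X, (U_t)_{t \in X}\bigr)$ consists of a set $X$ with $|X| \geq 3$ and subgroups $U_t \leq \Sym(X)$ such that:
\begin{compactenum}[(1)]
\item $U_t$ fixes $t$ and acts regularly on $X \setminus \{t\}$;
\item $U_t^g = U_{tg}$ for all $g \in G := \langle U_z \mid z \in X \rangle$.
\end{compactenum}

\subsection{Two group structures}

For distinct $t,u \in X$, let $X_t^u$ be the group with underlying set $X \setminus \{t\}$ for which $g \mapsto ug$ is an isomorphism $U_t \to X_t^u$.
Its identity is $u$, and $U_t$ acts on it by right multiplication.
Each $g \in G$ induces an isomorphism $X_t^u \to X_{tg}^{ug}$.

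The \emph{reflection} $s_{t,u}$ is the permutation of $X$ that fixes $t$ and inverts every element of $X_t^u$.
We have
\begin{equation}\label{eq:equivariant}
	s_{t,u}^g = s_{tg,ug} \quad \text{for all } g \in G.
\end{equation}

Now choose two distinct points, and call them $\infty$ and $1$.
We write $U$ for the group $X_\infty^1$, with the operation denoted by juxtaposition, and $U^\circ$ for the group $X_1^\infty$, with the operation denoted by $\circ$.
These groups are isomorphic, and they have the same set $U^* := X \setminus \{1,\infty\}$ of non-trivial elements.
For $x \in U$, let $\rho_x \in U_\infty$ be the map $y \mapsto yx$.
For $x \in U^*$, we denote its centralizers in $U$ and in $U^\circ$ by $C(x)$ and $C^\circ(x)$.
The subgroup of $U^\circ$ generated by $x$ and $y$ is written $\langle x,y \rangle^\circ$.

\subsection{Special Moufang sets}\label{ss:special}

\begin{definition}
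	The Moufang set $\mouf$ is \emph{special} if $s_{t,u} = s_{u,t}$ for all distinct $t,u \in X$.
\end{definition}

Equivalently, each $x \in U^*$ has the same inverse $x^{-1}$ in $U$ and in $U^\circ$.
An element $\tau \in G$ interchanging $1$ and $\infty$ conjugates $s_{\infty,1}$ to $s_{1,\infty}$, so this is the usual requirement that $\tau$ commutes with inversion.
We will need the following two results.

\begin{theorem}[De Medts--Segev--Tent \cite{DST}]\label{th:DST}
	If $\mouf$ is special and $U$ contains an involution, then $U$ has exponent $2$, and hence is abelian.
\end{theorem}

\begin{theorem}[Segev--Weiss \cite{SW}]\label{th:SW}
	If $\mouf$ is special and $U$ is not an elementary abelian $2$-group, then $1$ and $U$ are the only subgroups of $U$ invariant under the two-point stabilizer $G_{1,\infty}$.
	In particular, they are the only characteristic subgroups.
\end{theorem}

\subsection{Moufang subsets}

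A subset $Y \subseteq X$ with $|Y| \geq 3$ is a \emph{Moufang subset} if for each $t \in Y$, the group $V_t := \{ g \in U_t \mid Yg = Y \}$ is transitive on $Y \setminus \{t\}$.
In this case $\bigl(Y, (V_t)_{t \in Y}\bigr)$ is a Moufang set, which is special if $\mouf$ is special.
We call $Y$ \emph{abelian} if the groups $V_t$ are abelian.
A \emph{block} is a maximal abelian Moufang subset.
Note that $G$ permutes the blocks.

\begin{lemma}\label{le:subset}
	Let $A \neq 1$ be a subgroup of $U$, and let $Y = A \cup \{\infty\}$.
	If $Y \setminus \{1\}$ is a subgroup of $U^\circ$, then $Y$ is a Moufang subset with root groups isomorphic to $A$.
\end{lemma}
\begin{proof}
	By assumption, $V_\infty \cong A$ is transitive on $Y \setminus \{\infty\}$, and $V_1$ is transitive on $Y \setminus \{1\}$.
	Hence $\langle V_\infty, V_1 \rangle$ is transitive on $Y$, and it conjugates $V_\infty$ to each $V_t$.
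\end{proof}

\section{The reflections of a special Moufang set}

From now on, $\mouf$ is special.
Our results are trivial if $U$ is abelian, so by Theorem~\ref{th:DST}, \emph{we assume in all proofs that $U$ has no involutions}.

The reflections generalize harmonic conjugation on a projective line.
In the Jordan setting, maps of this kind have been used systematically by W.~Bertram \cite{Bertram}.
Put $\iota = s_{\infty,1} = s_{1,\infty}$.
By \eqref{eq:equivariant}, we have
\[
	y s_{\infty,x} = x y^{-1} x \quad \text{and} \quad y s_{1,x} = x \circ y^{-1} \circ x .
\]
For each $x \in U^*$, we define four permutations of $X$:
\begin{alignat*}{2}
	J_x &\colon y \mapsto x^{-1} y x, \qquad & J_x^\circ &\colon y \mapsto x^{-1} \circ y \circ x, \\
	K_x &\colon y \mapsto x y x, & K_x^\circ &\colon y \mapsto x \circ y \circ x .
\end{alignat*}
Here $J_x$ and $K_x$ fix $\infty$, whereas $J_x^\circ$ and $K_x^\circ$ fix $1$.
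Observe that $K_x = \iota s_{\infty,x}$ and $K_x^\circ = \iota s_{1,x}$.
We stress that these maps are not assumed to be automorphisms of $\mouf$.

Interchanging the points $1$ and $\infty$ interchanges $U$ and $U^\circ$.
Every statement below therefore has a \emph{dual}, which is valid as well.

\begin{lemma}\label{le:JK}
	Let $x \in U^*$.
	Then $\phi_x \colon y \mapsto y^{-1}x$ commutes with $s_{1,x}$.
	Moreover, $J_x$ commutes with $K_x^\circ$, and $J_x^\circ$ commutes with $K_x$.
\end{lemma}
\begin{proof}
	We have $\phi_x = \iota \rho_x$.
	Since $\iota$ is an anti-automorphism of $U^\circ$, it conjugates $s_{1,x}$ to $s_{1,x^{-1}}$.
	By \eqref{eq:equivariant}, $\rho_x$ conjugates the latter to $s_{x,1} = s_{1,x}$.
	This proves the first claim.
	Now $J_x = \phi_x^2$ commutes with $s_{1,x}$ and with $\iota$, and hence with $K_x^\circ$.
	The last claim is the dual statement.
\end{proof}

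The next lemma is a case of the divisibility results of \cite{DS}; we include a short proof.

\begin{lemma}\label{le:roots}
	Each $x \in U^*$ has a unique square root in $U$, namely $x^{1/2} = x \circ x$, and a unique square root in $U^\circ$, namely $x^2$.
\end{lemma}
\begin{proof}
	Let $w = x \circ x = \infty s_{1,x}$; then $w \in U^*$ since there are no involutions.
	The map $\phi_x$ fixes $\infty$ and commutes with $s_{1,x}$, so it fixes $w$.
	This says that $w^2 = x$.
	Dually, $x^2 \circ x^2 = x$, so the two squaring maps on $U^*$ are inverse to each other.
\end{proof}

\begin{remark}\label{re:roots}
	We will use the following consequences, and their duals, without further reference.
	\begin{compactenum}[(i)]
	\item $C(x^2) = C(x) = C(x^{1/2})$ for all $x \in U^*$.
	\item No non-trivial element of $U$ is conjugate to its inverse.
		Indeed, if $y^g = y^{-1}$, then $g^2$ centralizes $y$, and hence so does $g$.
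	\item $J_x^\circ$ commutes with inversion and with the map $y \mapsto y^2$, because it is an automorphism of $U^\circ$.
	\end{compactenum}
\end{remark}

\begin{lemma}\label{le:harmonic}
	If $s_{t,u}$ interchanges two distinct points $v$ and $w$, then $s_{v,w}$ interchanges $t$ and $u$.
\end{lemma}
\begin{proof}
	Choose the base points so that $t = \infty$ and $u = 1$; then $w = v^{-1}$.
	After applying $\rho_v$, we have to show that $\infty s_{v^2,1} = v$.
	This holds because $\infty s_{1,v^2} = v^2 \circ v^2 = v$.
\end{proof}

\section{Commuting elements}

In this section, we show that $U$ and $U^\circ$ have the same commuting pairs.
We first prove that a commuting pair of $U$ generates a subgroup of $U^\circ$ of nilpotency class at most two.
We then use Lemma~\ref{le:harmonic} to rule out class two.

\subsection{Subgroups of class two}

\begin{lemma}\label{le:class2}
	Let $x \in U^*$, let $y \in C(x)$, and put $h = x^{1/2}$ and $v = yJ_x^\circ$.
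	Then:
	\begin{compactenum}[\rm (i)]
	\item the subgroup $\langle h,v \rangle$ of $U$ has class at most two;
	\item $y K_h J_x^\circ = y J_x^\circ K_h$.
	\end{compactenum}
\end{lemma}
\begin{proof}
\begin{compactenum}[(i)]
\item
	Since $y$ commutes with $x$, we have $(yK_x)^2 = (y^2)K_x^2$.
	The map $J_x^\circ$ commutes with squaring and, by Lemma~\ref{le:JK}, with $K_x$.
	Applying it, we obtain $(xvx)^2 = x^2v^2x^2$, that is,
	\[ v^x \, v^{x^{-1}} = v^2 . \]
	The same identity holds for $v^{-1} = y^{-1}J_x^\circ$.
	Taking inverses in it gives $v^{x^{-1}} v^x = v^2$.
	Hence $v^x$ commutes with $v^{x^{-1}}$, therefore with $v^2$, and therefore with $v$.
	So $m := [v,x] = v^{-1}v^x$ commutes with $v$.
	Moreover,
	\[ m^{x^{-1}} = \bigl(v^{x^{-1}}\bigr)^{-1} v = v^x v^{-2} v = m , \]
	so $m$ commutes with $x$.
	Taking square roots in $x^v = xm^{-1}$, we find that $[h,v] = m^{-1/2}$, and this element commutes with $h$ and $v$.
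\item
	By (i), the elements $vh$ and $hv$ commute, so $vxv = hv^2h$.
	Thus $(hvh)^2 = xv^2x$.
	On the other hand, $(yK_h)^2 = (y^2)K_x$, and applying $J_x^\circ$ gives $(yK_hJ_x^\circ)^2 = xv^2x$.
	By uniqueness of square roots, $yK_hJ_x^\circ = hvh$.
\qedhere
\end{compactenum}
\end{proof}

We record the dual statement.
If $g \in U^*$ and $y \in C^\circ(g)$, then
\begin{gather}
	\langle g^2, y^g \rangle^\circ \text{ has class at most two, and} \label{eq:dual1} \\
	y K^\circ_{g^2} J_g = y J_g K^\circ_{g^2} . \label{eq:dual2}
\end{gather}

For a set $T$ of four points and $t \in T$, let $U_t(T)$ be the subgroup generated by the elements of $U_t$ that map some point of $T \setminus \{t\}$ into $T$.
If $T = \{\infty,1,x,q\}$, then $U_\infty(T) \cong \langle x,q \rangle$ and $U_1(T) \cong \langle x,q \rangle^\circ$.

\begin{proposition}\label{pr:class2}
	Let $T$ be a set of four points, and let $t,t' \in T$.
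	If $U_t(T)$ is abelian, then $U_{t'}(T)$ has class at most two.
	In particular, if $x,q \in U^*$ commute in $U$, then $\langle x,q \rangle^\circ$ has class at most two.
\end{proposition}
\begin{proof}
	We may assume $t \neq t'$, and choose the base points so that $T = \{1,\infty,x,q\}$ with $t = 1$ and $t' = x$.
	Put $g = x^{-1/2} = (x \circ x)^{-1}$.
	By assumption, $q$ is fixed by $J_g^\circ$.
	By Lemma~\ref{le:JK}, so is $y := qK_g = gqg$.
	We have $y \neq 1$ since $q \neq x$, and hence $y \in C^\circ(g)$.

	Now $g^2 = x^{-1}$ and $y^g = qx^{-1}$, so $\langle x^{-1}, qx^{-1} \rangle^\circ$ has class at most two by \eqref{eq:dual1}.
	Since $\rho_x^{-1}$ maps $x$ to $1$ and $T$ to $\{x^{-1},\infty,1,qx^{-1}\}$, this group is isomorphic to $U_x(T)$.
\end{proof}

\subsection{Comparison of the two group structures}

\begin{theorem}\label{th:commute}
	Let $\mouf$ be a special Moufang set, and let $x,q \in U^*$.
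	Then $xq = qx$ if and only if $x \circ q = q \circ x$.
\end{theorem}
\begin{proof}
	By duality, it suffices to prove one implication.
	Fix $x \in U^*$, and for $q \in X$ put
	\[ q_+ = qJ_x^\circ \quad \text{and} \quad q_- = q(J_x^\circ)^{-1} . \]
	Let $B$ be the set of all $q \in C(x)$ that are not fixed by $J_x^\circ$; note that $1 \notin B$.
	We have to show that $B$ is empty.

	Let $q \in B$, put $h = q^{1/2}$, and define
	\[ \xi_\pm(q) = h^{-1} q_\pm h^{-1} . \]
	We claim that $q$ can be recovered from these two points.
	By Proposition~\ref{pr:class2}, we have $q_\pm = q \circ k^{\pm 1}$ for some non-trivial central element $k$ of $\langle x,q \rangle^\circ$.
	Therefore $q_+ \neq q_-$, both points belong to $C^\circ(q) = C^\circ(h)$, and
	\[ q_- = q \circ q_+^{-1} \circ q = (q_+^{-1}) K_q^\circ . \]
	Apply $J_h$, and use \eqref{eq:dual2} with $g = h$ and $y = q_+^{-1}$.
	We find that $s_{1,q}$ maps $q_+^h$ to $q_-^h$.
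	Since $q_\pm^h \, q^{-1} = \xi_\pm(q)$, conjugation by $\rho_q^{-1}$ shows that $s_{q^{-1},1}$ interchanges the distinct points $\xi_+(q)$ and $\xi_-(q)$.
	Lemma~\ref{le:harmonic} now gives
	\begin{equation}\label{eq:recover}
		q^{-1} = 1 \, s_{\xi_+(q),\, \xi_-(q)} ,
	\end{equation}
	which proves the claim.

	Next, consider $r = qK_x = qx^2$.
	As $K_x$ commutes with $J_x^\circ$, we have $r \in B$ and $r_\pm = x q_\pm x$.
	Moreover, $r^{1/2} = hx = xh$.
	Hence
	\[ \xi_\pm(r) = (h^{-1}x^{-1}) \, x q_\pm x \, (x^{-1}h^{-1}) = \xi_\pm(q) . \]
	By \eqref{eq:recover}, it follows that $r = q$, so $x^2 = 1$.
	This contradiction shows that $B$ is empty.
\end{proof}

\subsection{Description of the centralizers}

We can now prove our main result.

\begin{theorem}\label{th:main}
	Let $\mouf$ be a special Moufang set, and let $a \in U^*$.
	Then:
	\begin{compactenum}[\rm (i)]
	\item the centralizer $C(a)$ is abelian;
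	\item $C(a) \cup \{\infty\}$ is a Moufang subset, and it is the unique block containing $\infty$, $1$ and $a$;
	\item any three distinct points of $X$ lie in exactly one block.
	\end{compactenum}
\end{theorem}
\begin{proof}
	Let $Y = C(a) \cup \{\infty\}$.
	By Theorem~\ref{th:commute}, we have $Y \setminus \{1\} = C^\circ(a)$.
	Hence $Y$ is a Moufang subset by Lemma~\ref{le:subset}.
	It is a special Moufang set whose root group $C(a)$ has non-trivial center, so $C(a)$ is abelian by Theorem~\ref{th:SW}.

	An abelian Moufang subset containing $\infty$, $1$ and $a$ has the form $A \cup \{\infty\}$ for an abelian subgroup $A$ of $U$ containing $a$.
	It is therefore contained in $Y$.
	This proves (ii), and (iii) follows because the base points were arbitrary.
\end{proof}

In particular, $C(c) = C(a)$ for each non-trivial $c \in C(a)$.
It follows that an element normalizes $C(a)$ as soon as it conjugates $a$ into $C(a)$.
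Also, an element outside $C(a)$ commutes with no non-trivial element of $C(a)$.

\begin{corollary}\label{co:engel}
	Every Engel subgroup of $U$ is abelian.
	In particular, this holds for every nilpotent subgroup, and the conjecture is true if $U$ is an Engel group.
\end{corollary}
\begin{proof}
	Suppose that $a$ and $y$ are non-commuting elements of an Engel subgroup.
	The sequence $y$, $[y,a]$, $[[y,a],a], \dots$ reaches $1$; let $g$ be its last term outside $C(a)$.
	Then $[g,a] \in C(a)$, so $a^g \in C(a)$, and $g$ normalizes $C(a)$.
	Thus all terms of the sequence $a$, $[a,g]$, $[[a,g],g], \dots$ lie in $C(a)$.
	They are all non-trivial since $g \notin C(a)$, which contradicts the Engel condition.
\end{proof}

\begin{remark}
	Theorem~\ref{th:main} fails for Moufang sets that are not special.
	In the Moufang sets of type $F_4$ and $^2\!E_6$ described in \cite{CD}, the root groups are non-abelian and have non-trivial center.
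\end{remark}

\section{Elements of finite order}

\subsection{General method}

For $b \in U^*$, let $\gamma_b \in U_1$ be the map $y \mapsto y \circ b^{-1}$.
The \emph{$\mu$-map} of $b$ is
\[ \mu_b = \rho_b \gamma_b \rho_b \colon y \mapsto \bigl( (yb) \circ b^{-1} \bigr) b . \]
It belongs to $G$ and interchanges $1$ and $\infty$, so it is an isomorphism $U \to U^\circ$ and commutes with inversion.
Clearly $\mu_{b^{-1}} = \mu_b^{-1}$, and Lemma~\ref{le:roots} gives $b\mu_b = b^{-2}b = b^{-1}$.
By Theorem~\ref{th:commute}, an element $x \in U^*$ commutes with $b$ if and only if $x\mu_b$ does.

The first formula in the next lemma is an identity of De Medts and Segev \cite{DS}.
We will iterate it around a finite cyclic subgroup.

\begin{lemma}\label{le:cycle}
	Let $x,b \in U^*$ with $xb \neq 1$.
	Then
	\begin{equation}\label{eq:DS}
		(x\mu_{xb})^{-1} = b \, (x\mu_b)^{-1} \, xb .
	\end{equation}
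	If $x$ has finite order $n$ and $b \notin \langle x \rangle$, then $f = (x\mu_b)^{-1}$ satisfies $f = P f Q$, where
	\[ P = (x^{n-1}b) \dotsm (xb) \, b \quad \text{and} \quad Q = (xb)(x^2b) \dotsm (x^nb) . \]
\end{lemma}
\begin{proof}
	By definition,
	\[ (x\mu_b)\, b^{-1} = (xb) \circ b^{-1} \quad \text{and} \quad (x^{-1}\mu_{xb})(xb)^{-1} = b \circ (xb)^{-1} . \]
	The right-hand sides are inverse to each other in $U^\circ$, and hence in $U$.
	This gives \eqref{eq:DS}.
	For the second claim, apply \eqref{eq:DS} to $b, xb, \dots, x^{n-1}b$ in turn.
\end{proof}

\subsection{Normalizers}

\begin{theorem}\label{th:malnormal}
	Let $\mouf$ be a special Moufang set, and let $a \in U^*$ have finite order.
	If $b \in U$ and $a^b \in C(a)$, then $b \in C(a)$.
	Consequently, $C(a)$ is malnormal in $U$.
\end{theorem}
\begin{proof}
	Let $A = C(a)$.
	Replacing $a$ by a power, we may assume that it has prime order $p$.
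	The element $b$ normalizes $A$, and hence also the subgroup $E = \{ c \in A \mid c^p = 1 \}$.

	Suppose that $b \notin A$.
	If $b^p = 1$, then $b$ centralizes a non-trivial element of the finite $p$-group $\langle a, a^b, \dots, a^{b^{p-1}} \rangle$, which is impossible.
	So $b^p \neq 1$.
	Since $C(b^p) = C(b)$, the element $x = [a,b^p]$ is non-trivial, and so has order $p$.

	The set $E_0 = \{ [c,b^p] \mid c \in E \}$ is a subgroup of $E$ that contains $x$ and is normalized by $b$.
	Therefore the elements $P$ and $Q$ of Lemma~\ref{le:cycle} lie in $b^pE_0$.
	Every element of this coset is conjugate to $b^p$, because $(b^p)^c = b^p[c,b^p]^{-1}$.
	But Lemma~\ref{le:cycle} states that $P^f = Q^{-1}$.
	Hence $b^p$ is conjugate to its inverse, contradicting Remark~\ref{re:roots}(ii).

	Finally, if $A \cap A^b \neq 1$, then $A = A^b$ by Theorem~\ref{th:main}, and so $b \in A$.
\end{proof}

\begin{corollary}\label{co:finite}
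	Every finite subgroup of $U$ is abelian.
	If there is an element $a \in U^*$ such that $\langle a,a^g \rangle$ is finite for all $g \in U$, then $U$ is abelian.
	In particular, the conjecture is true if $U$ is locally finite.
\end{corollary}
\begin{proof}
	Suppose that $F \leq U$ is finite and non-abelian.
	By Theorems~\ref{th:main} and~\ref{th:malnormal}, its maximal abelian subgroups are self-normalizing and partition $F \setminus \{1\}$.
	The conjugates of such a subgroup $A$ cover $|F| - [F:A]$ non-trivial elements.
	This number is less than $|F| - 1$, so there are at least two conjugacy classes of such subgroups.
	It is also at least $|F|/2$, which is absurd.

	If $\langle a,a^g \rangle$ is finite for all $g$, it follows that $a^g \in C(a)$ for all $g$.
	Then $U = C(a)$ by Theorem~\ref{th:malnormal}, and this group is abelian.
\end{proof}

\subsection{Elements of order three}

Let $D$ be the set of elements of order $3$ in $U$.
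By Lemma~\ref{le:roots}, it is also the set of elements of order $3$ in $U^\circ$, so it is invariant under the $\mu$-maps.
For $x,b \in U$, we put $c_b(x) = x^{-1}bxb^{-1}$.

\begin{lemma}\label{le:three}
	Let $x,b \in D$ be non-commuting.
	Then $\mu_b^4 = 1$, and the element $(x\mu_b)^{-1}x$ commutes with $c_b(x)$.
\end{lemma}
\begin{proof}
	Write $\mu$, $\rho$, $\gamma$ for $\mu_b$, $\rho_b$, $\gamma_b$.
	Since $b\mu = b^{-1}$, we have $\rho^\mu = \gamma$ and $\rho^{\mu^2} = \rho$.
	Hence $(\mu\rho)^3 = \mu^3 \rho\gamma\rho = \mu^4$.
	As $\rho^3 = 1$, the element $\mu\rho = \rho\gamma\rho^{-1}$ is conjugate to $\rho$, and so $\mu^4 = 1$.

	In Lemma~\ref{le:cycle}, we now have $P = c_b(x)$ and $Q = xbx^{-1}b^{-1} = xP^{-1}x^{-1}$.
	The relation $f = PfQ$ therefore says that $fx$ commutes with $P$.
\end{proof}

\begin{lemma}\label{le:moved}
	If $D$ contains two non-commuting elements, then it contains non-commuting elements $x,b$ with $x\mu_b \neq x$.
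\end{lemma}
\begin{proof}
	Suppose not.
	For non-commuting $e,y \in D$, the isomorphism $\mu_e \colon U \to U^\circ$ then fixes $y$ and $y^e$, and it maps $e$ to $e^{-1}$.
	Hence $y^e = e \circ y \circ e^{-1}$.
	Replacing $e$ by its inverse, we get
	\begin{equation}\label{eq:conj}
		y^{e^{-1}} = e^{-1} \circ y \circ e .
	\end{equation}

	Now take non-commuting $x,b \in D$, and let $y = x^b$.
	Then $y$ does not commute with $b$, and by Theorem~\ref{th:malnormal} it does not commute with $x$.
	By the same theorem, $y^x$ does not commute with $y^{x^{-1}} = (y^x)^x$.
	Since $C(b)$ is abelian, there is some $e \in \{x,x^{-1}\}$ with $y^e \notin C(b)$.
	Thus $\mu_b$ fixes $e$, $y$ and $y^e$, and hence $y^e = e^{-1} \circ y \circ e$.
	Together with \eqref{eq:conj}, this shows that $e^2$ commutes with $y$, a contradiction.
\end{proof}

\begin{theorem}\label{th:three}
	If the root group $U$ of a special Moufang set contains an element of order $3$, then $U$ is an elementary abelian $3$-group.
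\end{theorem}
\begin{proof}
	By Theorem~\ref{th:SW}, the set $D$ generates $U$, so it suffices to show that its elements commute.
	Assume otherwise.
	By Lemma~\ref{le:moved}, there is an element $b \in D$ for which the set
	\[ S = \{ x \in D \setminus C(b) \mid x\mu_b \neq x \} \]
	is not empty.
	This set is invariant under $\mu_b$.
	For $x \in S$, let $A(x)$ be the centralizer of the non-trivial element $c_b(x)$.

	We first show that $b$ normalizes $A(x)$.
	Put $x' = x\mu_b$ and $u = (x')^{-1}x \neq 1$.
	By Lemma~\ref{le:three}, $u$ commutes with $c_b(x)$.
	The same lemma, applied to $x'$ and $b^{-1}$, shows that $u^{-1}$ commutes with
	\[ c_{b^{-1}}(x') = \bigl( c_b(x')^{-1} \bigr)^b . \]
	By Theorem~\ref{th:main}, it follows that $A(x) = C(u) = A(x\mu_b)^b$.
	Using this four times, we obtain
	\[ A(x) = A(x\mu_b^4)^{b^4} = A(x)^b . \]

	Now fix $x \in S$, and let $A = A(x)$.
	We have $b \notin A$, since otherwise $b^x = c_b(x)\,b$ would commute with $b$, contrary to Theorem~\ref{th:malnormal}.
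	So $b$ permutes $A \setminus \{1\}$ without fixed points, and in particular $|A| \geq 4$.

	Let $y \in Ab$ with $y \neq b$.
	Then $y^3$ lies in $A$ and commutes with $y \notin A$, so $y \in D$.
	Moreover, $y$ does not commute with $b$, and hence $c_b(y)$ is a non-trivial element of $A$.
	Lemma~\ref{le:three} now gives $(y\mu_b)^{-1}y \in A$, that is, $y\mu_b \in Ab$.

	The set $Y = Ab \cup \{\infty\}$ is the image of the block $A \cup \{\infty\}$ under $\rho_b$, so it is a block.
	We have just seen that the blocks $Y$ and $Y\mu_b$ share at least $|A| - 1 \geq 3$ points.
	By Theorem~\ref{th:main}(iii), they coincide.
	But then $1 = \infty\mu_b$ lies in $Ab$, so $b \in A$.
	This contradiction finishes the proof.
\end{proof}

\begin{remark}
	The abelian root groups conjecture is equivalent to the statement that a special Moufang set consists of a single block.
	By our results, the root group of a counterexample has no elements of order $2$ or $3$, is partitioned by its abelian centralizers, and has no non-abelian subgroup that is finite or nilpotent.
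	We have not been able to decide whether such a Moufang set exists.
\end{remark}

\end{document}
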